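\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathcal{H}(\mathbb{C})}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{frontmatter}

\title{Hypercyclic and supercyclic differential operators with entire coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=a_d(z)D^d+\dots+a_0(z)$ be a differential operator of order $d\geq1$ with entire coefficients, acting on the space $\HC$ of entire functions. We prove that $L$ is hypercyclic if and only if $a_d$ is a polynomial of degree less than $d$ and $L-\lambda$ is surjective for every $\lambda\in\C$. We also determine which of these operators are supercyclic, and which have a hypercyclic or a supercyclic subspace.
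\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $T$ be a continuous linear operator on a separable complex Fr\'echet space $\mathcal X$. A vector $x$ is \emph{hypercyclic} for $T$ if $\{T^nx:n\geq0\}$ is dense in $\mathcal X$, and \emph{supercyclic} if $\{cT^nx:c\in\C,\ n\geq 0\}$ is dense. It is \emph{frequently hypercyclic} if its orbit visits each non-empty open set along a set of times of positive lower density. The operator carries the same names when it has such vectors. We call $T$ \emph{chaotic} if it is hypercyclic with a dense set of periodic points, and \emph{mixing} if, for any non-empty open sets $U$ and $V$, the set $T^nU$ meets $V$ for all large $n$. A \emph{hypercyclic (supercyclic) subspace} is a closed subspace of infinite dimension which consists, apart from $0$, of hypercyclic (supercyclic) vectors. Our general references are \cite{BM,GEP}.

In 1952 MacLane \cite{MacLane} showed that the derivative $D$ is hypercyclic on the space $\HC$ of entire functions, with the topology of locally uniform convergence. By a theorem of Godefroy and Shapiro \cite{GS}, every non-scalar differential operator with \emph{constant} coefficients is hypercyclic, and even chaotic. Bonilla and Grosse-Erdmann \cite{BGE} added that these operators are frequently hypercyclic.

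Our subject is the case of variable coefficients. Throughout the paper
\begin{equation}\label{L}
L=\sum_{k=0}^d a_k(z)D^k,\qquad d\geq1,\quad a_k\in\HC,\quad a:=a_d\not\equiv0 .
\end{equation}

\begin{quote}
{\bf Question 1.} Which operators of the form \eqref{L} are hypercyclic on $\HC$?
\end{quote}

The answer is known for some special families. If $a=1$, then $L$ is similar to $D^d$ by the transmutation theorem of Delsarte and Lions \cite{DL}, so it is hypercyclic. Operators such as $zD^2+D$ are weighted shifts on the Taylor coefficients, and these and their commutants were treated by Grosse-Erdmann \cite{GE} and Kim \cite{Kim09}. Petersson \cite{Pet} found further classes of hypercyclic and supercyclic non-convolution operators, and Kim \cite{Kim12} dealt with functions of operators whose commutator with $D$ is scalar. Some of these families also contain operators of infinite order, which we do not consider. In each of them the proof relies on a shift structure or on a commutation relation. To our knowledge, no characterization was available even for polynomial coefficients or for order two. We answer Question 1 with no restriction on the coefficients.
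\medskip

{\bf Main result 1.} {\it For an operator $L$ as in \eqref{L}, the following are equivalent:
\begin{enumerate}
\item $L$ is hypercyclic.
\item $L$ is mixing, chaotic and frequently hypercyclic.
\item $a$ is a polynomial of degree $m<d$, and $L-\lambda$ is surjective for every $\lambda\in\C$.
\item $a$ is a polynomial of degree $m<d$, and for every $\lambda\in\C$ the entire solutions of $Lu=\lambda u$ form a space of dimension $d-m$.
\end{enumerate}}

The growth of $a_0,\dots,a_{d-1}$ is irrelevant, whereas a transcendental leading coefficient always prevents hypercyclicity. For instance, $e^zD^d-\lambda$ is surjective and has a $d$-dimensional kernel for every $\lambda$, exactly like $D^d-\lambda$. Nevertheless no choice of lower order terms makes $e^zD^d$ hypercyclic. One may hope to recover such operators by allowing scalar multiples of the orbit.

\begin{quote}
{\bf Question 2.} Which operators of the form \eqref{L} are supercyclic without being hypercyclic?
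\end{quote}

We say that $L$ has a \emph{simple defect at $\lambda_0$} if $L-\lambda$ is surjective for all $\lambda\neq\lambda_0$, and $L-\lambda_0$ and $(L-\lambda_0)^2$ have the same range, of codimension one.
\medskip

{\bf Main result 2.} {\it For an operator $L$ as in \eqref{L}, the following are equivalent:
\begin{enumerate}
\item $L$ is supercyclic and not hypercyclic.
\item $a$ is a polynomial of degree less than $d$, and $L$ has a simple defect at some $\lambda_0\neq0$.
\end{enumerate}}

For $d=2$ both results reduce to conditions that can be read off the coefficients (Corollary \ref{ordertwo}).

Shkarin \cite{Shk} proved that $D$ has a hypercyclic subspace, and Menet \cite{Menet} extended this to every non-constant polynomial in $D$. This leads to our last question.

\begin{quote}
{\bf Question 3.} Which operators of the form \eqref{L} have a hypercyclic subspace, and which have a supercyclic subspace?
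\end{quote}

{\bf Main result 3.} {\it For an operator $L$ as in \eqref{L}, the following are equivalent:
\begin{enumerate}
\item $L$ is hypercyclic.
\item $L$ has a hypercyclic subspace.
\item $L$ has a supercyclic subspace.
\end{enumerate}}

Table \ref{table} displays all the cases. In it $HC$ and $SC$ stand for the hypercyclic and the supercyclic operators, and $HC_\infty$ and $SC_\infty$ for those with a hypercyclic and a supercyclic subspace.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Leading coefficient & All $L-\lambda$ onto & Simple defect at $\lambda_0\ne0$ & Otherwise\\
\hline
polynomial, & $L\in HC_\infty$ & $L\in SC\setminus(HC\cup SC_\infty)$ & $L\notin SC$\\
degree $<d$ & Th. \ref{hyp}, \ref{sub} & Th. \ref{superpol}, Prop. \ref{nosub} & Th. \ref{superpol}\\
\hline
polynomial, degree $\geq d$ & \multicolumn{3}{c|}{$L\notin SC$; Th. \ref{superpol}}\\
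\hline
transcendental & \multicolumn{3}{c|}{$L\notin SC$; Th. \ref{trans}}\\
\hline
\end{tabular}
\caption{Dynamics of a differential operator of order $d$}
\label{table}
\end{table}

Section \ref{prelim} collects the tools that we need. Section \ref{sechyp} proves Main result 1 when $a$ is a polynomial; the central step is a completeness theorem for the solutions of the equations $L^nu=0$. Section \ref{secsuper} is devoted to supercyclicity. There we exclude transcendental leading coefficients, which completes Main results 1 and 2. Main result 3 is proved in Section \ref{secsub}.

\section{Some preliminary results}\label{prelim}

We write $B(q,r)$ for the open disc with centre $q$ and radius $r$, and $\|f\|_r=\max_{|z|\leq r}|f(z)|$. The letter $C$ denotes constants that may change from line to line.

We use the following standard facts (see \cite[Chapter 1]{BM}). A supercyclic operator on an infinite dimensional space has dense range and a dense set of supercyclic vectors. Hypercyclicity and supercyclicity pass to quotients by closed invariant subspaces. Consequently, a closed invariant subspace of finite codimension is the whole space if the operator is hypercyclic, and has codimension at most one if it is supercyclic.

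The first tool is the Frequent Hypercyclicity Criterion, in the form given in \cite[Theorem 9.9, Remark 9.10 and Proposition 9.11]{GEP}.

\begin{theorem}\label{FHC}
Let $T$ be an operator on $\mathcal X$ and let $X_0\subset\mathcal X$ be dense. Suppose that for each $x\in X_0$ there is a sequence $(u_n)_{n\geq0}$ in $\mathcal X$, with $u_0=x$ and $Tu_n=u_{n-1}$, such that $\sum T^nx$ and $\sum u_n$ converge unconditionally. Then $T$ is frequently hypercyclic, mixing and chaotic.
\end{theorem}

Such an operator satisfies the Hypercyclicity Criterion along the full sequence of integers. Hence the next statement is a special case of a theorem of Menet \cite[Theorem 1.11]{Menet}.

\begin{theorem}\label{menet}
Let the topology of $\mathcal X$ be defined by an increasing sequence of norms $(p_r)$, and let $T$ satisfy the hypothesis of Theorem \ref{FHC}. Suppose that $(M_j)$ is a decreasing sequence of closed infinite dimensional subspaces, and that for every $r$ there is $r'$ with
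\[
p_r(T^jx)\leq p_{r'}(x)\qquad(j\geq r,\ x\in M_j).
\]
Then $T$ has a hypercyclic subspace.
\end{theorem}

We need two results on operator valued entire functions. The first is due to Allan \cite{Allan}. For the second see \cite[Section IV.1 and Theorem V.5.1]{GK}.

\begin{theorem}\label{allan}
Let $E$ and $H$ be separable infinite dimensional Hilbert spaces, and let $A(\lambda):E\to H$ be an entire family of bounded surjective operators. Then there is an entire family of bounded operators $Q(\lambda):H\to E$ with $A(\lambda)Q(\lambda)=I$.
\end{theorem}

\begin{theorem}\label{det}
Let $K$ be a trace class operator on a Hilbert space, with singular values $s_j$. Then $\Delta(\lambda)=\det(I-\lambda K)$ is entire, $\Delta(0)=1$, and $|\Delta(\lambda)|\leq\prod_j(1+|\lambda|s_j)$. If $\Delta(\lambda)\neq0$, then $I-\lambda K$ is invertible and
\[
|\Delta(\lambda)|\,\|(I-\lambda K)^{-1}\|\leq\prod_j(1+|\lambda|s_j).
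\]
\end{theorem}

From Wiman--Valiron theory we take the following fact; see \cite{Hayman} or \cite[Theorems 2.1 and 2.2]{BRS}.

\begin{theorem}\label{WV}
If $a$ is a transcendental entire function, there are points $z_j\to\infty$ with $a(z_j)\neq0$ and positive numbers $\nu_j\to\infty$ such that
\[
a(z)=(1+o(1))\,(z/z_j)^{\nu_j}a(z_j)\qquad(j\to\infty),
\]
uniformly for $|z-z_j|<|z_j|\nu_j^{-3/4}$.
\end{theorem}

Finally we estimate the iterates of $L$. What matters is that the exponential rate depends only on the leading coefficient.

\begin{lemma}\label{iterates}
Let $f\in\HC$.
\begin{enumerate}
\item[(a)] If $|a|\leq A$ on $B(q,1)$, then for all large $n$
\[
|L^nf(q)|\leq(2\,d!\,A)^n\,n^{dn}\max_{|z-q|\leq1}|f(z)|.
\]
\item[(b)] If $a$ is a polynomial of degree at most $d$, $R\geq1$ and $\varepsilon>0$, then $\|L^nf\|_R\leq\varepsilon^nn^{dn}$ for all large $n$.
\end{enumerate}
\end{lemma}

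\begin{proof}
We use Cauchy's inequality $\|g^{(k)}\|_r\leq k!\,h^{-k}\|g\|_{r+h}$.

(a) We may take $q=0$. Put $r_j=j/n$. For $0\leq j<n$ and $g\in\HC$,
\[
\|Lg\|_{r_j}\leq(d!\,An^d+Cn^{d-1})\|g\|_{r_{j+1}},
\]
with $C$ independent of $j$, $n$ and $g$. For large $n$ the factor is at most $2\,d!\,An^d$, and we apply the inequality $n$ times.

(b) Choose $A$ with $\|a\|_r\leq Ar^d$ for $r\geq1$. Fix $s>0$ and put $r_j=Re^{js/n}$, so that $r_{j+1}-r_j\geq r_js/n$. For $0\leq j<n$,
\[
\|Lg\|_{r_j}\leq(d!\,As^{-d}n^d+Cn^{d-1})\|g\|_{r_{j+1}},
\]
where $C$ depends only on $L$, $R$ and $s$. Hence $\|L^nf\|_R\leq(2\,d!\,As^{-d})^nn^{dn}\|f\|_{Re^s}$ for large $n$. It suffices to take $s$ with $2\,d!\,As^{-d}<\varepsilon$.
\end{proof}

\section{Hypercyclic differential operators}\label{sechyp}

The proof of Main result 1 has two cases. If $a$ is transcendental, all four conditions fail, because $L$ is not even supercyclic (Theorem \ref{trans} below). In this section $a$ is a polynomial of degree $m$. The singular points of $L$ may be regular or irregular.

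Call $R\geq1$ \emph{admissible} if all the zeros of $a$ lie in $B(0,R)$. Let $H_R$ and $E_R$ be the Hilbert spaces of power series $\sum c_kz^k$ whose squared norms are, respectively,
\[
\sum_{k\geq0}|c_k|^2R^{2k}\qquad\text{and}\qquad\sum_{k\geq0}(k+1)^{2d}|c_k|^2R^{2k}.
\]
Thus $H_R$ is the Hardy space of $B(0,R)$, and the inclusion $E_R\to H_R$ has singular values $j^{-d}$, $j\geq1$. The space $\HC$ is dense in both. It follows that if $Z$ is a closed subspace of finite codimension in one of them, then $\HC\cap Z$ is dense in $Z$ and has that same codimension in $\HC$.

\begin{lemma}\label{cont}
Let $R$ be admissible and $g\in\HC$. Every holomorphic solution of $(L-\lambda)y=g$ on $B(0,R)$ is entire. If $y(z,\lambda)$ is holomorphic on $B(0,R)\times\C$ and solves this equation for every $\lambda$, then it extends holomorphically to $\C^2$.
\end{lemma}

\begin{proof}
Take $0<r<R$ such that $a$ has no zeros in $|z|\geq r$. On the strip $\log r<\operatorname{Re}\xi<\log R$ the function $y(e^\xi)$ solves a linear differential equation that has no singular points in the half-plane $\operatorname{Re}\xi>\log r$. So it extends to this half-plane, holomorphically in $\lambda$ in the second case. The extension is $2\pi i$-periodic by the identity theorem, and therefore it extends $y$ to $|z|>r$.
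\end{proof}

The next lemma is a case of the index formula of Komatsu \cite{Kom} and Malgrange \cite{Mal}. We include the short proof.

\begin{lemma}\label{index}
For every admissible $R$ and every $\lambda$, the operator $L-\lambda:E_R\to H_R$ is Fredholm of index $d-m$. On $\HC$, the operator $L-\lambda$ has a finite dimensional kernel and a closed range of finite codimension, and
\begin{equation}\label{ind}
\dim\ker(L-\lambda)-\codim\,(L-\lambda)\HC=d-m .
\end{equation}
\end{lemma}

\begin{proof}
The operator $D^d:E_R\to H_R$ is onto and has a $d$-dimensional kernel. Multiplication by $a$ is injective on $H_R$, and its range is closed of codimension $m$. The remaining terms of $L-\lambda$ are compact from $E_R$ to $H_R$. This proves the first assertion. By Lemma \ref{cont}, the kernels in $E_R$ and in $\HC$ coincide, and $(L-\lambda)\HC=\HC\cap(L-\lambda)E_R$. The second assertion follows.
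\end{proof}

We now come to the completeness theorem. It is stated for a subspace $Y$ because a hyperplane will be needed in Section \ref{secsuper}. The passage from an annihilating functional to an entire function of $\lambda$ is in the style of Keldysh's completeness proofs (see \cite[Chapter V]{GK}). We have no resolvent bounds along rays, and Lemma \ref{iterates}(b) takes their place.

\begin{proposition}\label{complete}
Suppose that $m\leq d$. Let $Y\subset\HC$ be a closed subspace of finite codimension such that $(L-\lambda)Y=Y$ for all $\lambda\in\C$. Then
\[
\mathcal N=\{u\in Y: L^nu=0\text{ for some }n\}
\]
is dense in $Y$. Moreover, $cL|_Y$ satisfies the hypothesis of Theorem \ref{FHC} for every $c\neq0$.
\end{proposition}

\begin{proof}
The space $Y$ is the common kernel of finitely many continuous functionals. Fix an admissible $R$ so large that they extend continuously to $H_R$. Let $H\subset H_R$ and $E\subset E_R$ be the common kernels of the extensions. Then $Y=\HC\cap H$, and $Y$ is dense in $H$ and in $E$. By continuity $(L-\lambda)E\subset H$. This image is closed by Lemma \ref{index} and contains $Y$, so it equals $H$.

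Theorem \ref{allan} gives an entire family $Q(\lambda)=\sum_{k\geq0}\lambda^kQ_k:H\to E$ with $(L-\lambda)Q(\lambda)=I$. In other words,
\[
LQ_0=I,\qquad LQ_k=Q_{k-1}\quad(k\geq1).
\]
Let $g\in Y$. By Lemma \ref{cont}, $(Q(\lambda)g)(z)$ extends holomorphically to $\C^2$. Hence $Q_kg\in\HC\cap H=Y$, and $\sum_kt^k\|Q_kg\|_r<\infty$ for all $t,r>0$. The vectors $u_0=g$ and $u_n=c^{-n}Q_{n-1}g$ therefore satisfy $cLu_n=u_{n-1}$ and form an absolutely convergent series in $Y$. If $g\in\mathcal N$, then $\sum(cL)^ng$ is a finite sum. So the second assertion follows from the first.

To prove density we may assume that $d\geq2$. Indeed, $L^2$ satisfies the same hypotheses as $L$ and defines the same space $\mathcal N$. Since $R$ can be taken arbitrarily large, it is enough to show that $\mathcal N$ is dense in $H$. Let $\mu\in H^*$ vanish on $\mathcal N$, and consider the entire $H^*$-valued function
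\[
\nu(\lambda)=\mu\circ Q(\lambda)=\sum_{k\geq0}\lambda^k\nu_k .
\]

For $f\in E$ write $f-Q(\lambda)(L-\lambda)f=\sum_k\lambda^kf_k$, with $f_k\in E$. The left side is annihilated by $L-\lambda$, so $Lf_0=0$ and $Lf_k=f_{k-1}$. By Lemma \ref{cont} and induction, each $f_k$ is entire, and hence lies in $\mathcal N$. Applying $\mu$ we obtain
\begin{equation}\label{nu}
\nu(\lambda)\big((L-\lambda)f\big)=\mu(f)\qquad(f\in E).
\end{equation}
Comparing coefficients gives $\nu_0(Lf)=\mu(f)$ and $\nu_k(Lf)=\nu_{k-1}(f)$. Therefore
\begin{equation}\label{mu}
\mu(f)=\nu_{n-1}(L^nf)\qquad(f\in Y,\ n\geq1).
\end{equation}

Next we bound the growth of $\nu$. Let $K$ be $Q_0$ regarded as an operator on $H$. It factors through the inclusion $E\to H$, so its singular values satisfy $s_j\leq Cj^{-d}$. As $d\geq2$, $K$ is of trace class and
\[
\sum_j\log(1+rs_j)\leq\int_0^\infty\log(1+Crx^{-d})\,dx=C'r^{1/d}.
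\]
Taking $f=Q_0h$, $h\in H$, in \eqref{nu} we find $\nu(\lambda)\circ(I-\lambda K)=\nu_0$. By Theorem \ref{det},
\[
|\Delta(\lambda)|\leq e^{C'|\lambda|^{1/d}},\qquad|\Delta(\lambda)|\,\|\nu(\lambda)\|\leq\|\nu_0\|\,e^{C'|\lambda|^{1/d}} .
\]
Since $\Delta(0)=1$, Jensen's formula shows that the mean of $\log^+(1/|\Delta|)$ over a circle centred at $0$ does not exceed that of $\log^+|\Delta|$. Moreover,
\[
\log^+\|\nu\|\leq\log^+(|\Delta|\,\|\nu\|)+\log^+(1/|\Delta|).
\]
So for $r\geq1$ the mean of $\log^+\|\nu\|$ over $|\lambda|=2r$ is at most $Cr^{1/d}$. This function is subharmonic and non-negative, so on $|\lambda|=r$ it is at most three times that mean. Thus $\|\nu(\lambda)\|\leq\exp(C|\lambda|^{1/d})$ for $|\lambda|\geq1$. Cauchy's inequality on $|\lambda|=n^d$ now yields a constant $C_1$ with
\[
\|\nu_{n-1}\|\leq e^{Cn}n^{-d(n-1)}\leq C_1^n\,n^{-dn}\qquad(n\geq1).
\]

By \eqref{mu} and Lemma \ref{iterates}(b), every $f\in Y$ satisfies
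\[
|\mu(f)|\leq C_1^n\,n^{-dn}\|L^nf\|_R\longrightarrow0 .
\]
Hence $\mu=0$, and $\mathcal N$ is dense in $H$.
\end{proof}

\begin{theorem}\label{hyp}
If $a$ is a polynomial, the four conditions of Main result 1 are equivalent. When they hold, $L$ satisfies the hypothesis of Theorem \ref{FHC}.
\end{theorem}

\begin{proof}
Conditions 3 and 4 are equivalent by \eqref{ind}. If they hold, Proposition \ref{complete} applies with $Y=\HC$, and Theorem \ref{FHC} gives condition 2, which implies condition 1.

Suppose that $L$ is hypercyclic. Each $(L-\lambda)\HC$ is a closed invariant subspace of finite codimension, so it equals $\HC$. Then \eqref{ind} reads $d-m=\dim\ker L$, and in particular $m\leq d$. By Proposition \ref{complete}, $\bigcup_n\ker L^n$ is dense. So $\ker L\neq\{0\}$ and $m<d$.
\end{proof}

We record two sources of examples. The first shows that the restriction on the leading coefficient is exact.

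\begin{corollary}
Every non-zero polynomial $a$ of degree $m<d$ is the leading coefficient of a hypercyclic operator of order $d$, namely $Lf=(af)^{(d)}$.
\end{corollary}

\begin{proof}
For $n\geq d-m$ the polynomial $Lz^n$ has degree exactly $n-(d-m)$, and for smaller $n$ it vanishes. On the space of polynomials, $L$ is therefore surjective and locally nilpotent, so every $L-\lambda$ is surjective there. By Lemma \ref{index}, every $L-\lambda$ is surjective on $\HC$.
\end{proof}

\begin{corollary}\label{fuchs}
Let $1\leq\chi\leq d$ and $a(z)=\kappa z^{d-\chi}$ with $\kappa\neq0$. Suppose that $a_k(z)=O(z^{k-\chi})$ at the origin for $\chi<k<d$, so that
\[
Lz^n=P(n)z^{n-\chi}+O(z^{n-\chi+1})\qquad(n\geq\chi)
\]
for a polynomial $P$ of degree $d$. If $P(n)\neq0$ for all integers $n\geq\chi$, then $L$ is hypercyclic.
\end{corollary}

\begin{proof}
A non-zero solution of $Lu=\lambda u$ cannot vanish at $0$ to an order $n\geq\chi$, since the coefficient of $z^{n-\chi}$ in $(L-\lambda)u$ would not be zero. So $\dim\ker(L-\lambda)\leq\chi$, and $L-\lambda$ is onto by \eqref{ind}.
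\end{proof}

\section{Supercyclic differential operators}\label{secsuper}

Main result 2 again splits according to the nature of $a$, and we begin with polynomials. The reduction to a hypercyclic operator on an invariant hyperplane is well known; see \cite[Proposition 1.26]{BM}.

\begin{theorem}\label{superpol}
Let $a$ be a polynomial of degree $m$. Then $L$ is supercyclic if and only if $m<d$ and either every $L-\lambda$ is surjective or $L$ has a simple defect at some $\lambda_0\neq0$.
\end{theorem}

\begin{proof}
Suppose that $L$ is supercyclic. If every $L-\lambda$ is onto, put $Y=\HC$. Otherwise put $Y=(L-\lambda_0)\HC$, where $L-\lambda_0$ is not onto. In the latter case $Y$ is a closed hyperplane, and $\lambda_0\neq0$ because $L$ has dense range. Lemma \ref{index}, applied to the differential operator $(L-\lambda)(L-\lambda_0)$, shows that $(L-\lambda)Y$ is closed and of finite codimension. It is also invariant and contained in $Y$, so it equals $Y$. For $\lambda\neq\lambda_0$ the operator $L-\lambda$ acts on $\HC/Y$ as the non-zero scalar $\lambda_0-\lambda$, so it is onto. Thus $L$ has a simple defect at $\lambda_0$.

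In both cases $L$ is onto, so $d-m=\dim\ker L\geq0$. Proposition \ref{complete} applies to $Y$ and gives $\ker L\neq\{0\}$. Hence $m<d$.

Conversely, let $m<d$. By Theorem \ref{hyp} we need only consider a simple defect at $\lambda_0\neq0$. Put $Y=(L-\lambda_0)\HC$. Then $(L-\lambda_0)Y=Y$, and for $\lambda\neq\lambda_0$ we have $(L-\lambda)Y=(L-\lambda_0)(L-\lambda)\HC=Y$. By Proposition \ref{complete}, $T=\lambda_0^{-1}L|_Y$ has a hypercyclic vector $y$. Take $h_1\notin Y$ and choose $h_2\in Y$ with $(L-\lambda_0)h_2=(L-\lambda_0)h_1$. Then $h=h_1-h_2$ satisfies $Lh=\lambda_0h$ and $\HC=\C h\oplus Y$. The vectors
\[
c\lambda_0^{-n}L^n(h+y)=c\,(h+T^ny),\qquad c\in\C,\ n\geq0,
\]
are dense in $\HC$, so $L$ is supercyclic.
\end{proof}

The remaining case needs different arguments.

\begin{theorem}\label{trans}
If $a$ is transcendental, then $L$ is not supercyclic.
\end{theorem}

The model is $L=e^{-z}D$. The solutions of $L^nu=0$ are the polynomials in $e^z$, and by the maximum principle their values far to the left are controlled by their values on a fixed disc. In general there is no periodicity, and we know nothing about the lower order terms. We shall prove the same control by an a priori estimate for the equation $\partial_t^dU=LU$, which also underlies the transmutations of \cite{DL}. The region needed for this estimate depends only on the leading coefficient.

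We first fix some constants, all of which depend only on $d$:
\begin{gather*}
M=48d,\qquad A=3(1+M)^d,\qquad\delta=48AM,\\
r_0=\delta+2,\qquad p=-(r_0+1),\qquad\gamma_0=(r_0+1)e^{r_0+1}.
\end{gather*}
We choose a real number $q\geq r_0+1$ such that
\begin{equation}\label{q}
64\,d!\,\gamma_0^d\,e^{-d(q-1)}\leq1,
\end{equation}
and put $\rho=q+1$ and $\Omega=B(0,\rho+1)$.

Let $z_j$ and $\nu_j$ be as in Theorem \ref{WV}, and let $\psi_j(z)=z_j(1-dz/\nu_j)$. Then $a(\psi_j(z))/a(z_j)\to e^{-dz}$ uniformly on $\Omega$. The automorphism $f\mapsto f\circ\psi_j$ of $\HC$ conjugates $L$ to an operator of the form \eqref{L} whose leading coefficient is a constant multiple of $a\circ\psi_j$. Supercyclicity is unaffected by conjugation and by non-zero scalar factors. So, until the end of the proof of Theorem \ref{trans}, we assume that
\begin{equation}\label{normal}
a(z)=\alpha(z)e^{-dz},\qquad|\alpha(z)-1|\leq\tfrac14\quad(z\in\Omega).
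\end{equation}
The operator $L$ is now fixed, and the constants $C$ may depend on it.

For $g$ holomorphic on $\Omega$, let $Sg$ be the solution on $\Omega$ of $Ly=g$ with $y^{(j)}(0)=0$ for $0\leq j<d$. We use the convention $0^0=1$.

\begin{lemma}\label{volterra}
For every $\gamma\geq1$ there is $C$ such that
\[
|S^kg(z)|\leq C\,(8\gamma^d)^k\,k^{-dk}\,\|g\|_\rho
\]
for all $k\geq0$, all $g$ holomorphic on $\Omega$, and all $|z|\leq\rho$ with $\int_{[0,z]}|e^\xi|\,|d\xi|\leq\gamma$.
\end{lemma}

\begin{proof}
Let $y(z,\lambda)$ solve $(L-\lambda)y=g$ with zero Cauchy data at $0$. It is entire in $\lambda$, and comparing coefficients gives $y=\sum_{k\geq1}\lambda^{k-1}S^kg$. Let $|\lambda|=\tau^d$ with $\tau\geq1$, and put $\eta_j=(\tau e^z)^{-j}y^{(j)}$ for $0\leq j<d$. Then $\eta_j'=\tau e^z\eta_{j+1}-j\eta_j$ for $j<d-1$, and
\[
\eta_{d-1}'=\frac{\tau^{1-d}e^z}{\alpha}\Big(\lambda\eta_0+g-\sum_{j<d}a_j\,(\tau e^z)^j\eta_j\Big)-(d-1)\eta_{d-1}.
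\]
In the maximum norm, the vector $\eta=(\eta_j)$ therefore satisfies
\[
|\eta'|\leq(2\tau|e^z|+C)\,|\eta|+C\|g\|_\rho\qquad(|z|\leq\rho),
\]
with $C$ independent of $\lambda$ and $g$. Since $\eta(0)=0$, Gronwall's inequality on $[0,z]$ gives $|y(z,\lambda)|\leq Ce^{2\tau\gamma}\|g\|_\rho$. By Cauchy's inequality,
\[
|S^kg(z)|\leq C\tau^{-d(k-1)}e^{2\tau\gamma}\|g\|_\rho\qquad(k\geq1).
\]
For $k\geq\gamma$ take $\tau=k/\gamma$. The bound is then at most $Ck^d(e^2\gamma^d)^kk^{-dk}\|g\|_\rho$, which suffices because $e^2<8$. For the finitely many $1\leq k<\gamma$ take $\tau=1$. The case $k=0$ is trivial.
\end{proof}

The next lemma is the usual Cauchy--Kovalevskaya estimate, proved by Ovsyannikov's method \cite{Ovs}. Vectors carry the maximum norm and matrices the induced norm. Note that the bound on $G$ does not affect the loss of radius.

\begin{lemma}\label{CK}
Let $0<\ell\leq8M$. Let $W(z,s)$ be a vector function and $F(z,s)$, $G(z,s)$ matrix functions on $\Omega\times[0,\ell]$, all holomorphic in $z$. Assume that $F$ and $G$ are piecewise continuous in $s$, that $W$ is continuous and piecewise $C^1$ in $s$, and that
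\[
\partial_sW=F\,\partial_zW+GW .
\]
If $\|F\|\leq A$ and $\|G\|\leq A'$ for $|z|\leq1+\delta$, then
\[
\|W(\cdot,\ell)\|_1\leq2e^{A'\delta/A}\,\|W(\cdot,0)\|_{1+\delta}.
\]
\end{lemma}

\begin{proof}
Put $P(s)=F(\cdot,s)\partial_z+G(\cdot,s)$. Cauchy's inequality, used $n$ times with step $\delta/n$, gives
\[
\|P(s_1)\cdots P(s_n)h\|_1\leq(An/\delta+A')^n\|h\|_{1+\delta}
\]
for every holomorphic vector function $h$. Since $\delta\geq2eA\ell$,
\[
\frac{\ell^n}{n!}\Big(\frac{An}{\delta}+A'\Big)^n\leq e^{A'\delta/A}\Big(\frac{eA\ell}{\delta}\Big)^n\leq e^{A'\delta/A}\,2^{-n}.
\]
Now iterate the identity $W(\cdot,s)=W(\cdot,0)+\int_0^sP(\sigma)W(\cdot,\sigma)\,d\sigma$. On $|z|\leq1$ the $n$-th term is at most $e^{A'\delta/A}2^{-n}\|W(\cdot,0)\|_{1+\delta}$. The remainder after $n$ steps is at most $e^{A'\delta/A}2^{-n}\max_s\|W(\cdot,s)\|_{1+\delta}$, which tends to $0$. Summing the terms proves the lemma.
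\end{proof}

We can now prove the key estimate. Observe that $p$ lies outside the disc $|z|\leq r_0$, and that the constant does not depend on $n$.

\begin{lemma}\label{key}
There is $C_0$ such that $|u(p)|\leq C_0\|u\|_{r_0}$ whenever $u$ is holomorphic on $\Omega$ and $L^nu=0$ for some $n$.
\end{lemma}

\begin{proof}
All the constants in this proof are independent of $u$ and $n$. The function
\[
U(z,t)=\sum_{k=0}^{n-1}\frac{t^{dk}}{(dk)!}\,L^ku(z)
\]
is a polynomial in $t$ and satisfies $\partial_t^dU=LU$. Put $V(z,\zeta)=U(z,\zeta e^z)$. Then
\[
\partial_\zeta^dV=e^{dz}\sum_{k=0}^da_k(z)(\partial_z-\zeta\partial_\zeta)^kV .
\]
By \eqref{normal}, this equation has the form
\begin{equation}\label{pde}
\big(1-\alpha(z)(-\zeta)^d\big)\partial_\zeta^dV=\alpha(z)\sum_{i=1}^d\binom di(-\zeta)^{d-i}\partial_z^i\partial_\zeta^{d-i}V+\sum_{i+j<d}c_{ij}\,\partial_z^i\partial_\zeta^jV,
\end{equation}
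where the $c_{ij}(z,\zeta)$ are entire functions determined by $L$.

Fix a ray from $0$ on which $(-\zeta)^d\leq0$. Join $0$ to any point of the circle $|\zeta|=M$ by following this ray and then the circle. Let $\zeta(s)$, $0\leq s\leq\ell$, be this path, parametrized by arc length; we have $\ell\leq(1+2\pi)M\leq8M$. Along the path,
\begin{equation}\label{nonchar}
|1-\alpha(z)(-\zeta)^d|\geq1\qquad(z\in\Omega).
\end{equation}
On the ray this holds because $\operatorname{Re}\alpha>0$, and on the circle because $\frac34M^d\geq2$.

Let $W$ be the vector with entries $W_{ij}=\partial_z^i\partial_\zeta^jV$, $i+j<d$. If $i+j<d-1$, then $\partial_\zeta W_{ij}=W_{i,j+1}$. If $i+j=d-1$ and $i\geq1$, then $\partial_\zeta W_{ij}=\partial_zW_{i-1,j+1}$. The derivative $\partial_\zeta W_{0,d-1}$ is given by \eqref{pde}, in which $\partial_z^i\partial_\zeta^{d-i}V=\partial_zW_{i-1,d-i}$. So $W(z,\zeta(s))$ solves a system as in Lemma \ref{CK}. By \eqref{nonchar}, $\|F\|\leq\frac54(1+M)^d\leq A$, and $\|G\|$ has a bound that depends only on $L$.

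At $\zeta=0$ we have $W_{i0}=u^{(i)}$, and $W_{ij}=0$ for $j\geq1$. Hence $\|W(\cdot,0)\|_{1+\delta}\leq C\|u\|_{r_0}$, and Lemma \ref{CK} gives
\[
|V(z,\zeta)|\leq C\|u\|_{r_0}\qquad(|z|\leq1,\ |\zeta|=M).
\]
The coefficient of $\zeta^{dk}$ in the polynomial $V(z,\cdot)$ is $e^{dkz}L^ku(z)/(dk)!$. Using Cauchy's inequality, $(dk)!\leq(dk)^{dk}$ and $de/M<1/16$, we get
\begin{equation}\label{coef}
\|L^ku\|_1\leq C\,(dk)!\,(e/M)^{dk}\|u\|_{r_0}\leq C\,(k/16)^{dk}\|u\|_{r_0}.
\end{equation}

Let $\varphi_0,\dots,\varphi_{d-1}$ be the solutions of $L\varphi=0$ on $\Omega$ whose Cauchy data at $0$ are the standard basis vectors. Then $h-SLh=\sum_{j<d}h^{(j)}(0)\varphi_j$ for every $h$ holomorphic on $\Omega$. Iterating this identity gives a generalized Taylor formula in the sense of Delsarte \cite{Del}:
\[
u=\sum_{k=0}^{n-1}\sum_{j=0}^{d-1}(L^ku)^{(j)}(0)\,S^k\varphi_j .
\]
Since $p$ is negative, $\int_{[0,p]}|e^\xi|\,|d\xi|<1$. From Lemma \ref{volterra} with $\gamma=1$, together with \eqref{coef} and Cauchy's inequality, we conclude that
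\[
|u(p)|\leq C\sum_{k\geq0}(k/16)^{dk}\,8^k\,k^{-dk}\,\|u\|_{r_0}\leq2C\|u\|_{r_0}.\qedhere
\]
\end{proof}

To finish, we show that a point evaluation of $L^nf$ is negligible compared with a norm of $L^nf$. This is a form of the angle criterion of Montes-Rodr\'{\i}guez and Salas \cite{MS}. It was applied in this way on $\HC$, to extended eigenoperators of $D$, by Gonz\'alez, Le\'on-Saavedra and Romero de la Rosa \cite{GLR}.

\begin{proof}[Proof of Theorem \ref{trans}]
Suppose that $L$ is supercyclic. The set of $f\in\HC$ with $|f(p)|>C_0\|f\|_{r_0}$ is open. It contains $z^N$ for large $N$, because $|p|>r_0$. So it contains a supercyclic vector $f$.

The function $u=f-S^nL^nf$ is holomorphic on $\Omega$ and satisfies $L^nu=0$. By Lemma \ref{key}, and by Lemma \ref{volterra} with $\gamma=\gamma_0$,
\[
0<|f(p)|-C_0\|f\|_{r_0}\leq(C_0+1)\|S^nL^nf\|_{r_0+1}\leq C(8\gamma_0^d)^n\,n^{-dn}\|L^nf\|_\rho .
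\]
Thus there is $c>0$ such that
\[
\|L^nf\|_\rho\geq c\,(8\gamma_0^d)^{-n}\,n^{dn}\qquad(n\geq1).
\]
On the other hand, $|a|\leq2e^{-d(q-1)}$ on $B(q,1)$ by \eqref{normal}. So Lemma \ref{iterates}(a) gives, for large $n$,
\[
|L^nf(q)|\leq\big(4\,d!\,e^{-d(q-1)}\big)^n\,n^{dn}\,\|f\|_\rho .
\]
Dividing and using \eqref{q}, we obtain
\begin{equation}\label{ratio}
\frac{|L^nf(q)|}{\|L^nf\|_\rho}\leq\frac{\|f\|_\rho}{c}\,2^{-n}\longrightarrow0 .
\end{equation}

A finite union of lines is nowhere dense in $\HC$. Since $f$ is supercyclic, there are therefore $n_k\to\infty$ and scalars $c_k$ such that $c_kL^{n_k}f$ tends to the constant function $1$. Along $(n_k)$ the quotient in \eqref{ratio} tends to $1$, a contradiction.
\end{proof}

Main result 1 follows from Theorems \ref{hyp} and \ref{trans}. Main result 2 follows from these two theorems and Theorem \ref{superpol}. In particular, a first order operator is supercyclic if and only if it is hypercyclic, if and only if $a$ is constant. In order two the answer is also explicit.

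\begin{corollary}\label{ordertwo}
Let $L=aD^2+bD+c$ with $a,b,c\in\HC$ and $a\not\equiv0$.
\begin{enumerate}
\item $L$ is hypercyclic if and only if either $a$ is constant, or $a(z)=\kappa(z-z_0)$ and $b(z_0)/\kappa\notin\{0,-1,-2,\dots\}$.
\item $L$ is supercyclic and not hypercyclic if and only if $a(z)=\kappa(z-z_0)$, $b(z_0)=0$ and $c(z_0)\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $a$ is constant, every $L-\lambda$ is onto. By Main results 1 and 2 it remains to consider $a(z)=\kappa(z-z_0)$, and we may take $z_0=0$. With $\beta=b(0)/\kappa$ we have
\[
Lz^n=\kappa\,n(n-1+\beta)z^{n-1}+O(z^n)\qquad(n\geq1).
\]
If $-\beta$ is not a non-negative integer, Corollary \ref{fuchs} shows that $L$ is hypercyclic. If $\beta=-k$ with $k\geq1$, then $z^{k+1}\HC$ is a closed invariant subspace of codimension $k+1\geq2$, so $L$ is not supercyclic.

Let $\beta=0$, and put $\lambda_0=c(0)$ and $Y=z\HC$. Then $(Lf)(0)=\lambda_0f(0)$ for all $f$, and no non-zero solution of $Lu=\lambda u$ vanishes at $0$ to order two or more. So $Y\cap\ker(L-\lambda)$ has dimension at most one. For $\lambda\neq\lambda_0$ the kernel lies in $Y$, and $L-\lambda$ is onto by \eqref{ind}. For $\lambda=\lambda_0$ the kernel has dimension at most two and the range lies in $Y$. By \eqref{ind} the range is $Y$ and the kernel has dimension two. Hence $\HC=Y+\ker(L-\lambda_0)$, which gives $(L-\lambda_0)Y=Y$. Thus $L$ has a simple defect at $c(0)$, and Theorem \ref{superpol} and Main result 1 finish the proof.
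\end{proof}

For example, the Hermite operator $D^2-2zD$ and the Laguerre operator $zD^2+(1-z)D$ are hypercyclic. The operator $zD^2+1$ is supercyclic but not hypercyclic. Neither $zD^2$ nor the Legendre operator $(1-z^2)D^2-2zD$ is supercyclic.

\section{Hypercyclic and supercyclic subspaces}\label{secsub}

Every hypercyclic subspace is a supercyclic subspace, so Main result 3 reduces to the two statements below. The first extends the theorems of Shkarin \cite{Shk} and Menet \cite{Menet} on constant coefficients.

\begin{theorem}\label{sub}
If $L$ is hypercyclic, then it has a hypercyclic subspace.
\end{theorem}

\begin{proof}
By Theorems \ref{trans} and \ref{hyp}, $L$ satisfies the hypothesis of Theorem \ref{FHC}. Each $L^j$ is a differential operator of finite order. So Cauchy's inequality gives $C_j$ such that $\|L^jf\|_r\leq C_j\|f\|_{2r}$ for $r=1,\dots,j$ and all $f\in\HC$. Choose an increasing sequence of integers $N_j$ with $2^{N_j}\geq C_j$, and put $M_j=z^{N_j}\HC$. For $f\in M_j$, Schwarz's lemma gives $\|f\|_{2r}\leq2^{-N_j}\|f\|_{4r}$. Therefore
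\[
\|L^jf\|_r\leq\|f\|_{4r}\qquad(j\geq r,\ f\in M_j),
\]
and Theorem \ref{menet} applies.
\end{proof}

\begin{proposition}\label{nosub}
If $L$ is not hypercyclic, then every subspace whose non-zero vectors are supercyclic for $L$ has dimension at most one.
\end{proposition}

\begin{proof}
We may assume that $L$ is supercyclic. By Main result 2 it has a simple defect at some $\lambda_0$, and $Y=(L-\lambda_0)\HC$ is a closed invariant hyperplane. No vector of $Y$ is supercyclic, and every subspace of dimension at least two contains a non-zero vector of $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allan} G. R. Allan, Holomorphic vector-valued functions on a domain of holomorphy, J. London Math. Soc. 42 (1967) 509--513.

\bibitem{BM} F. Bayart, \'E. Matheron, Dynamics of Linear Operators, Cambridge University Press, 2009.

\bibitem{BRS} W. Bergweiler, P. J. Rippon, G. M. Stallard, Dynamics of meromorphic functions with direct or logarithmic singularities, Proc. London Math. Soc. 97 (2008) 368--400.

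\bibitem{BGE} A. Bonilla, K.-G. Grosse-Erdmann, On a theorem of Godefroy and Shapiro, Integral Equations Operator Theory 56 (2006) 151--162.

\bibitem{Del} J. Delsarte, Sur une extension de la formule de Taylor, J. Math. Pures Appl. 17 (1938) 213--231.

\bibitem{DL} J. Delsarte, J.-L. Lions, Transmutations d'op\'erateurs diff\'erentiels dans le domaine complexe, Comment. Math. Helv. 32 (1957) 113--128.

\bibitem{GS} G. Godefroy, J. H. Shapiro, Operators with dense, invariant, cyclic vector manifolds, J. Funct. Anal. 98 (1991) 229--269.

\bibitem{GK} I. C. Gohberg, M. G. Krein, Introduction to the Theory of Linear Nonselfadjoint Operators, American Mathematical Society, 1969.

\bibitem{GLR} M. Gonz\'alez, F. Le\'on-Saavedra, M. P. Romero de la Rosa, Supercyclic properties of extended eigenoperators of the differentiation operator on the space of entire functions, arXiv:2207.13429.

\bibitem{GE} K.-G. Grosse-Erdmann, Hypercyclic and chaotic weighted shifts, Studia Math. 139 (2000) 47--68.

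\bibitem{GEP} K.-G. Grosse-Erdmann, A. Peris Manguillot, Linear Chaos, Springer, 2011.

\bibitem{Hayman} W. K. Hayman, The local growth of power series: a survey of the Wiman--Valiron method, Canad. Math. Bull. 17 (1974) 317--358.

\bibitem{Kim09} V. E. Kim, Hypercyclicity and chaotic character of generalized convolution operators generated by Gelfond--Leontev operators, Math. Notes 85 (2009) 807--813.

\bibitem{Kim12} V. E. Kim, Commutation relations and hypercyclic operators, Arch. Math. 99 (2012) 247--253.

\bibitem{Kom} H. Komatsu, On the index of ordinary differential operators, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 18 (1971) 379--398.

\bibitem{MacLane} G. R. MacLane, Sequences of derivatives and normal families, J. Analyse Math. 2 (1952) 72--87.

\bibitem{Mal} B. Malgrange, Sur les points singuliers des \'equations diff\'erentielles, Enseign. Math. 20 (1974) 147--176.

\bibitem{Menet} Q. Menet, Hypercyclic subspaces and weighted shifts, Adv. Math. 255 (2014) 305--337.

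\bibitem{MS} A. Montes-Rodr\'{\i}guez, H. N. Salas, Supercyclic subspaces: spectral theory and weighted shifts, Adv. Math. 163 (2001) 74--134.

\bibitem{Ovs} L. V. Ovsyannikov, A singular operator in a scale of Banach spaces, Dokl. Akad. Nauk SSSR 163 (1965) 819--822.

\bibitem{Pet} H. Petersson, Supercyclic and hypercyclic non-convolution operators, J. Operator Theory 55 (2006) 135--151.

\bibitem{Shk} S. Shkarin, On the set of hypercyclic vectors for the differentiation operator, Israel J. Math. 180 (2010) 271--283.

\end{thebibliography}

\end{document}
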